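\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theoremintro}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Wa}{W^{\mathrm{a}}}
\newcommand{\Wp}{W^{\mathrm{a}}_{+}}
\newcommand{\Pa}{\Phi^{\mathrm{a}}}
\newcommand{\la}{\ell^{\mathrm{a}}}

\title{A short proof that affinized Weyl semigroups\\ of Kac-Moody type are graded}
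\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\begin{abstract}
P. Philippe proved that the Bruhat order on the affinized Weyl semigroup of an arbitrary Kac-Moody root datum is graded by the affinized length, as D. Muthiah and D. Orr had conjectured. We give a short, self-contained proof which treats all covers and all root data in the same way. The increase in length caused by a reflection is the cardinality of a finite set of roots. For a cover, this set is stable under an explicit map, and the orbit of every element but one is infinite. The set is therefore a singleton.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Motivations}

\subsubsection*{From reductive groups to Kac-Moody groups}
By the work of N. Iwahori and H. Matsumoto \cite{IM65}, the Iwahori double cosets of a split reductive group over a non-archimedean local field are indexed by $\Wa=Y\rtimes W$, where $Y$ is the coweight lattice and $W$ the Weyl group. This group inherits a Bruhat order and a length from the affine Coxeter group it contains, and one sees on reduced words that the length grades the order.

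For a Kac-Moody group, the corresponding Iwahori-Hecke algebra \cite{BKP16,BPGR16} has a basis indexed by the semigroup $\Wp=Y^+\rtimes W$, where $Y^+$ is the integral Tits cone. When $W$ is infinite, $\Wp$ has no Coxeter structure, and arguments based on reduced words are not available.

\subsubsection*{Earlier work on the order and the length}
A. Braverman, D. Kazhdan and M. Patnaik used the action on affinized roots to define a Bruhat preorder on $\Wp$ in affine type \cite[Appendix B]{BKP16}. D. Muthiah proved that it is an order, in every type \cite{Mut18}. Muthiah and D. Orr \cite{MO19} then showed that the affinized length $\la$ is strictly increasing, by identifying its increase under a reflection with the cardinality of a set of roots. They conjectured that $\la$ is a grading \cite[Conjecture 1.5]{MO19} and proved this in untwisted affine ADE type, by a reduction to computations for affine $\mathrm{SL}_2$.

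The conjecture was settled by P. Philippe \cite{Phi24}, whose proof is the only one we know of in the general case. It proceeds by classifying the covers. Those which preserve the $W$-orbit of the coweight are studied through relative Bruhat orders and parabolic quotients. The others are constrained by several families of explicit chains, which lead to almost dominant coweights and quantum roots, with a separate argument for subsystems of type $G_2$.

\subsubsection*{Main result}
We give a new proof of the following statement, which is \cite[Theorem 1]{Phi24}.

\begin{Theoremintro}\label{thm:main}
Let $\mathcal D$ be an arbitrary Kac-Moody root datum and let $\bx<\by$ in $\Wp$. Then $\la(\by)-\la(\bx)$ is a positive integer, and it equals $1$ if and only if $\by$ covers $\bx$.
\end{Theoremintro}

We assume nothing beyond three textbook facts on Kac-Moody root systems, stated as (F1)--(F3) below. In particular the results we need from \cite{MO19} and \cite{Phi24} are proved again. The argument bypasses the explicit list of covers in \cite[Proposition 3.20]{Phi24}. That list has applications of its own \cite{HP24}, and we do not rederive it.

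\subsection*{Organization of the paper}

\subsubsection*{Proof strategy}
Let $P$ be the set of positive affinized roots. The order is generated by edges $\bx\to s_a\bx$ with $a\in P\cap\bx P$. By the formula of Muthiah and Orr, the length increases along such an edge by the cardinality of the finite set
\[
N=\{b \mid b \text{ and } -s_a(b) \text{ both lie in } P\cap \bx P\},
\]
which contains $a$. Each $b\in N$ provides two candidates for a path of three edges from $\bx$ to $s_a\bx$. If the edge is a cover then all the candidates fail, and this forces $N$ to be stable under $b\mapsto -s_b(a)$. The iterates of any $b\neq a$ under this map are pairwise distinct, so $N=\{a\}$.

The plan of refining a long edge into a path is that of \cite{MO19}, where the set $N$ is introduced, and of \cite{Phi24}. For Coxeter groups, refinements into three edges go back to M. Dyer's use of dihedral reflection subgroups \cite{Dye91}. The substitution $b\mapsto -s_b(a)$ occurs, for vectorial roots, in an auxiliary step of Philippe's argument \cite[proof of Lemma 3.17]{Phi24}. What we add is the observation that, for a cover, it preserves $N$. This replaces all the case analysis.

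\subsubsection*{Organization}
Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. Section~\ref{sec:length} gives a condensed proof of the formula of Muthiah and Orr, and can be skipped by a reader who accepts it. The new argument is in Section~\ref{sec:covers}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

\subsubsection{Roots and the Tits cone}
Fix a Kac-Moody root datum $\mathcal D$. It consists of two lattices $X$ and $Y$ of finite rank in duality, and of finite linearly independent families $(\alpha_i)_{i\in I}$ in $X$ and $(\alpha_i^\vee)_{i\in I}$ in $Y$ such that $(\langle\alpha_i^\vee,\alpha_j\rangle)_{i,j}$ is a generalized Cartan matrix. This matrix need not be symmetrizable.

Write $W$ for the Weyl group, $\Phi=W\cdot\{\alpha_i\mid i\in I\}$ for the set of real roots and $\Phi_+=\Phi\cap\sum_i\N\alpha_i$. Each $\alpha\in\Phi$ has a coroot $\alpha^\vee\in Y$, with $\langle\alpha^\vee,\alpha\rangle=2$ and $(w\alpha)^\vee=w(\alpha^\vee)$. The reflection $s_\alpha\in W$ acts by $\xi\mapsto\xi-\langle\alpha^\vee,\xi\rangle\alpha$ on $X$ and by $\lambda\mapsto\lambda-\langle\lambda,\alpha\rangle\alpha^\vee$ on $Y$. For $w\in W$, put $\Inv(w)=\{\gamma\in\Phi_+\mid w\gamma\notin\Phi_+\}$. We fix $\rho\in X\otimes\Q$ such that $\langle\alpha_i^\vee,\rho\rangle=1$ for all $i$.

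A point of $Y\otimes\R$ is \textbf{dominant} if every $\alpha_i$ is non-negative on it. The \textbf{Tits cone} $\mathcal T$ is the union of the $W$-orbits of dominant points, and $Y^+=Y\cap\mathcal T$. For $\lambda\in Y^+$, the dominant element of $W\lambda$ is denoted by $\lambda^{++}$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] We have $\Phi=\Phi_+\sqcup-\Phi_+$, and $\Phi\cap\R\alpha=\{\pm\alpha\}$ for every $\alpha\in\Phi$ \cite[\S 1.3 and Proposition 5.1]{Kac90}.
\item[(F2)] For $w\in W$, the set $\Inv(w^{-1})$ is finite and the sum of its elements is $\rho-w\rho$ \cite[1.3.14 and 1.3.22]{Kum02}.
\item[(F3)] The cone $\mathcal T$ is convex \cite[Proposition 1.4.2]{Kum02}.
\end{enumerate}

\subsubsection{Affinized roots and reflections}
Elements of the group $\Wa=Y\rtimes W$ are written $\pi^\lambda w$. Those with $\lambda\in Y^+$ form the \textbf{affinized Weyl semigroup} $\Wp$. The group $\Wa$ acts linearly on $X\oplus\Z\pi$, by
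\begin{equation}\label{eq:action}
\pi^\lambda w(\xi+n\pi)=w\xi+(n+\langle\lambda,w\xi\rangle)\pi,
\end{equation}
so that
\begin{equation}\label{eq:inverse}
(\pi^\lambda w)^{-1}(\xi+n\pi)=w^{-1}\xi+(n-\langle\lambda,\xi\rangle)\pi.
\end{equation}
This action preserves the set $\Pa=\Phi+\Z\pi$ of \textbf{affinized roots}. The set of positive affinized roots is
\[
P=\{\alpha+n\pi\in\Pa\mid n>0,\text{ or } n=0\text{ and }\alpha\in\Phi_+\}.
\]
By (F1), we have $\Pa=\bx P\sqcup-\bx P$ for every $\bx\in\Wa$, and two distinct elements of $P$ are linearly independent.

For affinized roots $a=\alpha+n\pi$ and $b=\beta+m\pi$, set $s_a=\pi^{n\alpha^\vee}s_\alpha\in\Wa$ and $\langle a^\vee,b\rangle=\langle\alpha^\vee,\beta\rangle\in\Z$. The element $s_a=s_{-a}$ is an involution, denoted by $s_{\alpha[n]}$ in \cite{MO19,Phi24}. The definitions give
\begin{equation}\label{eq:reflection}
s_a(b)=b-\langle a^\vee,b\rangle a,\qquad s_a(a)=-a,\qquad \bx s_a\bx^{-1}=s_{\bx(a)}\quad(\bx\in\Wa),
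\end{equation}
as well as
\begin{equation}\label{eq:coweight}
s_a\,\pi^\lambda w=\pi^\mu s_\alpha w,\qquad\text{where } \mu=s_\alpha\lambda+n\alpha^\vee=\lambda+(n-\langle\lambda,\alpha\rangle)\alpha^\vee.
\end{equation}

\subsubsection{Order and length}
For $\bx\in\Wa$ and $a\in P\cap\bx P$, we draw an \textbf{edge} $\bx\to s_a\bx$, with label $a$. For $\bx,\by\in\Wp$, we write $\bx<\by$ if there is a path of one or more edges from $\bx$ to $\by$ with all its vertices in $\Wp$. This is the \textbf{affinized Bruhat order}. It is usually presented by the relations $\bx<\bx s_c$ for $c\in P$ with $\bx(c)\in P$; these are our edges, with $a=\bx(c)$. We say that $\by$ \textbf{covers} $\bx$ if $\bx<\by$ and no $\bz\in\Wp$ satisfies $\bx<\bz<\by$.

The \textbf{affinized length} of $\pi^\lambda w\in\Wp$ is
\begin{equation}\label{eq:length}
\la(\pi^\lambda w)=2\langle\lambda^{++},\rho\rangle+\sum_{\gamma\in\Inv(w^{-1})}\operatorname{sgn}\langle\lambda,\gamma\rangle,
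\end{equation}
where $\operatorname{sgn}k=1$ for $k\geq0$ and $\operatorname{sgn}k=-1$ for $k<0$. It is an integer when $2\rho\in X$. For other choices of $\rho$ one may take its integer part, as in \cite{MO19}, which does not change the differences appearing in Theorem~\ref{thm:main}.

\subsection{Preliminary results}

\begin{Lemma}\label{lem:positive}
Let $\bx\in\Wa$ and $b,c,d\in\bx P$. If $b+c=md$ with $m\in\Z$, then $m\geq1$.
\end{Lemma}

\begin{proof}
The action is linear, so we may assume that $\bx=1$. If $m\leq0$, then $b+c+|m|d=0$. In each of the three terms the coefficient of $\pi$ is non-negative, hence zero. The three terms then lie in $\sum_i\N\alpha_i$ and $b\neq0$, so their sum cannot vanish.
\end{proof}

The next lemma, which is \cite[Lemma 1.7]{Phi24}, allows us to build paths in the whole group $\Wa$. We include its short proof.

\begin{Lemma}\label{lem:lower}
If $\bx\to\by$ is an edge and $\by\in\Wp$, then $\bx\in\Wp$.
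\end{Lemma}

\begin{proof}
Write $\bx=\pi^\lambda w$, let $a=\alpha+n\pi$ be the label, and let $\mu\in Y^+$ be as in~\eqref{eq:coweight}. Both $a$ and $\bx^{-1}(a)$ lie in $P$, so $n\geq0$ and, by~\eqref{eq:inverse}, $n-\langle\lambda,\alpha\rangle\geq0$. Thus $\lambda$ lies on the segment from $s_\alpha\mu=\lambda-n\alpha^\vee$ to $\mu=\lambda+(n-\langle\lambda,\alpha\rangle)\alpha^\vee$. This segment is contained in $\mathcal T$ by (F3).
\end{proof}

\section{The length difference along an edge}\label{sec:length}

\begin{Definition}\label{def:N}
Given an edge $\bx\to s_a\bx$ with label $a$, we write $b'=-s_a(b)$ for $b\in\Pa$, and we set
\[
N(\bx,a)=\{b\in\Pa\mid b\in P\cap\bx P\text{ and }b'\in P\cap\bx P\}.
\]
\end{Definition}

The map $b\mapsto b'$ is an involution of $\Pa$ which fixes $a$. Hence $N(\bx,a)$ is stable under it and contains $a$. In the notation of \cite{MO19}, $N(\bx,a)$ is the image under $\bx$ of $\Inv^{++}_{\bx}(s_{\bx^{-1}(a)})$.

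In this section we show that $N(\bx,a)$ has $\la(s_a\bx)-\la(\bx)$ elements. Both the result and the method, which is to truncate inversion sets, are due to Muthiah and Orr \cite[Sections 3--5]{MO19}.

\subsection{Truncated lengths}

In a Coxeter group, the length of $\bx$ would be the cardinality of $P\setminus\bx P$. Here this set may be infinite. For a finite subset $F$ of $\Phi_+$, we therefore put
\[
R_F=(F\cup-F)+\Z\pi,\qquad \ell_F(\bx)=|(R_F\cap P)\setminus\bx P|,\qquad \delta_F=\Big(\sum_{\gamma\in F}\gamma\Big)-2\rho.
\]

\begin{Lemma}\label{lem:truncated}
Let $\bx=\pi^\lambda w\in\Wp$ and let $v\in W$ satisfy $\lambda=v\lambda^{++}$. If the finite set $F\subset\Phi_+$ contains $\Inv(v^{-1})\cup\Inv(w^{-1})$, then
\[
\ell_F(\bx)=\la(\bx)+\langle\lambda,\delta_F\rangle.
\]
\end{Lemma}

\begin{proof}
For $\gamma\in F$, let $k_\gamma=\langle\lambda,\gamma\rangle+1$ if $\gamma\in\Inv(w^{-1})$, and $k_\gamma=\langle\lambda,\gamma\rangle$ otherwise. The root $\gamma+n\pi$ lies in $P$ if and only if $n\geq0$. By~\eqref{eq:inverse}, it lies in $\bx P$ if and only if $n\geq k_\gamma$. The pair $\pm(\gamma+n\pi)$ contributes one element to $P\setminus\bx P$ when exactly one of these two inequalities holds, and none otherwise. The first case occurs for $|k_\gamma|$ values of $n$. Since $|k+1|=|k|+\operatorname{sgn}k$ for $k\in\Z$, we obtain
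\[
\ell_F(\bx)=\sum_{\gamma\in F}|k_\gamma|=\sum_{\gamma\in F}|\langle\lambda,\gamma\rangle|+\sum_{\gamma\in\Inv(w^{-1})}\operatorname{sgn}\langle\lambda,\gamma\rangle.
\]
The number $\langle\lambda,\gamma\rangle=\langle\lambda^{++},v^{-1}\gamma\rangle$ is non-positive for $\gamma\in\Inv(v^{-1})$, and non-negative for the other $\gamma\in F$. By (F2),
\[
\sum_{\gamma\in F}|\langle\lambda,\gamma\rangle|=\sum_{\gamma\in F}\langle\lambda,\gamma\rangle-2\langle\lambda,\rho-v\rho\rangle=\langle\lambda,\delta_F\rangle+2\langle\lambda^{++},\rho\rangle.
\]
It remains to compare with~\eqref{eq:length}.
\end{proof}

\subsection{The formula of Muthiah and Orr}

\begin{Proposition}[\cite{MO19}]\label{prop:length}
Let $\bx\to\by$ be an edge with label $a$ between elements of $\Wp$. Then $N=N(\bx,a)$ is finite, and $\la(\by)-\la(\bx)=|N|$.
\end{Proposition}

\begin{proof}
Write $a=\alpha+n\pi$. Call a finite set $F\subset\Phi_+$ \emph{suitable} if it contains $\Inv(s_\alpha)$, if Lemma~\ref{lem:truncated} applies to it for both $\bx$ and $\by$, and if $F\cup-F$ is stable under $s_\alpha$. As $s_\alpha$ has order two, every finite subset of $\Phi_+$ is contained in a suitable set. So every finite subset of $N$ is contained in $R_F$ for some suitable $F$, and it is enough to prove that
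\begin{equation}\label{eq:twosteps}
\la(\by)-\la(\bx)=\ell_F(\by)-\ell_F(\bx)=|N\cap R_F|\qquad\text{for every suitable }F.
\end{equation}

\emph{First equality.} The reflection $s_\alpha$ permutes $F\setminus\Inv(s_\alpha)$, and (F2) gives
\[
\delta_F=\Big(\sum_{\gamma\in F\setminus\Inv(s_\alpha)}\gamma\Big)-(\rho+s_\alpha\rho).
\]
Hence $s_\alpha$ fixes $\delta_F$, which means that $\langle\alpha^\vee,\delta_F\rangle=0$. By~\eqref{eq:coweight}, the coweights of $\bx$ and $\by$ differ by a multiple of $\alpha^\vee$. The correction terms in Lemma~\ref{lem:truncated} are therefore the same for $\bx$ and for $\by$.

\emph{Second equality.} The set $R_F$ is stable under $s_a$ and under $-1$. Applying $s_a$ to the set counted by $\ell_F(\by)$, we get $\ell_F(\by)=|(R_F\cap s_aP)\setminus\bx P|$. Let
\[
D=(R_F\cap P)\setminus s_aP=\{b\in R_F\mid b\in P\text{ and }b'\in P\}.
\]
One passes from $R_F\cap P$ to $R_F\cap s_aP$ by removing $D$ and adding $-D$. Hence
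\begin{equation}\label{eq:D}
\ell_F(\by)-\ell_F(\bx)=|(-D)\setminus\bx P|-|D\setminus\bx P|=|D\cap\bx P|-|D\setminus\bx P|,
\end{equation}
where the cardinalities are finite because $\ell_F(\bx)$ and $\ell_F(\by)$ are.

Now split $D$ into orbits $\{b,b'\}$. By~\eqref{eq:reflection} we have $b+b'=\langle a^\vee,b\rangle a$, and Lemma~\ref{lem:positive} applied in $P$ gives $\langle a^\vee,b\rangle\geq1$. If $-b$ and $-b'$ were both in $\bx P$, the same lemma applied in $\bx P$ would give $-\langle a^\vee,b\rangle\geq1$. So every orbit meets $\bx P$. An orbit not contained in $\bx P$ thus has one element inside $\bx P$ and one outside, and contributes $0$ to the right-hand side of~\eqref{eq:D}. The union of the remaining orbits is $N\cap R_F$.
\end{proof}

\section{Covers}\label{sec:covers}

In Subsections~\ref{ss:paths} and~\ref{ss:root} we fix an edge $\bx\to\by=s_a\bx$ with label $a$, and we write $N=N(\bx,a)$. Note that $s_{b'}=s_as_bs_a$ for every $b\in\Pa$, by~\eqref{eq:reflection}.

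\subsection{Two paths of three edges}\label{ss:paths}

\begin{Lemma}\label{lem:paths}
If some $b\in N$ satisfies $s_b(a)\in P\cup\bx P$, then there is a path of three edges from $\bx$ to $\by$ in $\Wa$.
\end{Lemma}

\begin{proof}
Every $c\in N$ labels two edges
\[
\bx\to s_c\bx\qquad\text{and}\qquad s_c\by\to\by.
\]
Indeed $c\in P\cap\bx P$, which gives the first, and $c=s_cs_a(c')\in s_cs_a\bx P=s_c\by P$, which gives the second. As $b$ and $b'$ lie in $N$, it suffices to find an edge from $s_b\bx$ to $s_b\by$ or to $s_{b'}\by$.

If $s_b(a)\in P$, then $s_b(a)\in P\cap s_b\bx P$. This root labels an edge from $s_b\bx$ to $(s_bs_as_b)s_b\bx=s_b\by$.

If $s_b(a)\in\bx P$, then $a\in P\cap s_b\bx P$. This root labels an edge from $s_b\bx$ to $s_as_b\bx=s_{b'}\by$.
\end{proof}

\subsection{Existence of a suitable root}\label{ss:root}

\begin{Proposition}\label{prop:root}
If $N$ is finite and $N\neq\{a\}$, then some $b\in N$ satisfies $s_b(a)\in P\cup\bx P$.
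\end{Proposition}

\begin{proof}
Suppose not. Then, for every $c\in N$, the root
\[
f(c)=-s_c(a)=\langle c^\vee,a\rangle c-a
\]
lies in $P\cap\bx P$. So does $f(c)'$, because $c'\in N$ and
\[
f(c)'=s_as_c(a)=-s_as_cs_a(a)=f(c').
\]
Thus $f$ maps $N$ to $N$. Moreover, Lemma~\ref{lem:positive} applied to $f(c)+a=\langle c^\vee,a\rangle c$ shows that $\langle c^\vee,a\rangle\geq1$ for every $c\in N$.

Choose $b_0\in N\setminus\{a\}$ and let $b_{r+1}=f(b_r)$ for $r\geq0$. By induction, $b_r\in\Z b_0-k_ra$, where
\[
k_0=0,\qquad k_{r+1}=\langle b_r^\vee,a\rangle k_r+1>k_r.
\]
Since $a$ and $b_0$ are distinct elements of $P$, they are linearly independent. The elements $b_r$ of $N$ are therefore pairwise distinct, which contradicts the finiteness of $N$.
\end{proof}

\begin{Remark}
Some elements of $N\setminus\{a\}$ may be unsuitable, even for $\mathrm{SL}_2$. Take $\Phi_+=\{\alpha\}$, $\bx=1$ and $a=\alpha+2\pi$, so that $N=\{\alpha+n\pi\mid 0\leq n\leq4\}$. The root $b_0=\alpha+\pi$ does not satisfy the hypothesis of Lemma~\ref{lem:paths}, but $b_1=-s_{b_0}(a)=\alpha$ does. It yields the path $1\to s_\alpha\to\pi^{-2\alpha^\vee}\to\pi^{2\alpha^\vee}s_\alpha$, whose vertices have lengths $0,1,4,5$.
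\end{Remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set attached to an edge contains the label of that edge. By Proposition~\ref{prop:length}, $\la$ thus increases by a positive integer along every edge of $\Wp$. It follows that $<$ is a strict partial order, that $\la(\by)-\la(\bx)$ is a positive integer whenever $\bx<\by$, and that $\by$ covers $\bx$ if this integer is $1$.

Conversely, suppose that $\by$ covers $\bx$. A path from $\bx$ to $\by$ in $\Wp$ then consists of a single edge. Let $a$ be its label. By Proposition~\ref{prop:length}, the set $N=N(\bx,a)$ is finite and has $\la(\by)-\la(\bx)$ elements. If $N\neq\{a\}$, then Proposition~\ref{prop:root} and Lemma~\ref{lem:paths} provide a path
\[
\bx\to\bz_1\to\bz_2\to\by
\]
in $\Wa$. By Lemma~\ref{lem:lower}, $\bz_2$ and then $\bz_1$ belong to $\Wp$. Hence $\bx<\bz_1<\by$, a contradiction. So $N=\{a\}$ and $\la(\by)-\la(\bx)=1$.
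\end{proof}

\end{document}
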